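# Continuous-variable quantum key distribution with discarded frames and composable security against general attacks over 100 km

Claude

*Autonomous unpublished manuscript*

## Abstract

Long-distance continuous-variable quantum key distribution (CV-QKD) reconciles its data in frames and discards the frames that fail to decode. The key rate is then multiplied by the surviving fraction. However, this step post-selects on secret data and has lacked a security proof. The known safe alternative gives no key at the operating point of the recent 100-km integrated link of Xu et al. Here we prove composable finite-size security against general attacks for Gaussian-modulated CV-QKD with a trusted noisy heterodyne receiver and an arbitrary rule for discarding frames. The key length is in closed form. For frames of $m$ symbols it recovers the customary rate up to $O(m^{-1/2})$. We show that a loss of this order can occur even on the nominal channel, and that estimating the channel only from pooled data can cause a loss that does not vanish with $m$. For a Gaussian channel with the published parameters of the 100-km link, the bound gives 64.0 kbps against general attacks. The reported rate is 29.3 kbps against collective attacks, at the same block size, frame error rate and security parameter.

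## 1 Introduction

Xu et al. [1] recently operated a fully integrated CV-QKD link over 100 km. They reported a composable rate of $2.93\times10^{-4}$ bit/symbol against collective attacks. Their block of $1.4\times10^{11}$ symbols was reconciled in 280,000 frames, about 7% of which failed and were dropped. As is customary, the surviving fraction $p$ was inserted into a bound [2] in which it denotes the success probability of a whole block. The asymptotic form of the resulting rate is $p(R-\chi)$, where $R=\beta I_{AB}$ is the code rate and $\chi$ is the Holevo information.

This formula is known to be problematic. Johnson et al. [3] showed that at high frame error rate (FER) it predicts key over an entanglement-breaking channel. They proposed the conservative rate $pR-\chi$ and left a full solution open. Gümüş et al. [4] raised the same concern for short codes, and a 2026 review notes that discarding failed frames requires a richer security proof [5]. Ray and Škorić [6] avoid the conditioning by encrypting the accept/reject decisions.

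Security against general attacks has advanced separately, for both Gaussian [7,8] and discrete [9] modulation. The closest result is Leverrier's recent proof without active symmetrisation [8]. It assumes ideal detection and one reconciliation block, which is accepted or rejected as a whole. Disclosing the failed frames within such a proof gives at most $pR-\chi$, which is negative for the 100-km link (Table 1).

Fundamentally, the difficulty comes from two different sample sizes. The excess noise is so small that it can only be measured on the entire block. Eve's information, however, must be bounded on a subset that is chosen frame by frame after the data are known.

Here we treat the two scales separately and join them by complex interpolation. A noise statistic is taken over all frames, and a second statistic of much smaller variance is taken over the kept frames. To our knowledge, this gives the first composable proof for Gaussian-modulated CV-QKD with publicly discarded frames in which Eve's Holevo information is not charged on the discarded frames. We also determine the order of the correction to the customary formula.

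Several ingredients are borrowed. Weighting a Rényi entropy by an observed score comes from quantum probability estimation and entropy accumulation [10,11]. An affine bound based on a quadratic score is used in [8]. Frank and Lieb [12] computed norms of Gaussian channels by interpolation. Privacy amplification follows Dupuis [13].

**Table 1. Analyses at the 100-km operating point of [1].**

| Analysis | Attacks | Failed frames | Rate (bit/symbol) |
|---|---|---|---|
| Xu et al. [1] | collective | factor $p$ inserted | $2.93\times10^{-4}$ |
| Johnson et al. [3] | collective, asymptotic | $\chi$ charged on all frames | none |
| Leverrier [8] | general | abort the block | none |
| **This work** | **general** | **any rule, proved** | $\mathbf{6.40\times10^{-4}}$ |

## 2 Results

### 2.1 Link model and protocol

Entropies and rates are in nats unless stated otherwise. We write $\mathcal N_V(y)=e^{-|y|^2/V}/(\pi V)$ and $\mu=V_A/2$, where $V_A$ is the modulation variance.

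In the entanglement-based picture, Alice measures a mode $a$ with the coherent-state POVM $|\bar z\rangle\langle\bar z|\,d^2z/\pi$. This prepares the amplitude $z\sqrt{\mu/(\mu+1)}$. Bob measures a mode $b$ with a trusted heterodyne receiver of efficiency $\eta_D$ and electronic noise $v_{\rm el}$. After rescaling, his POVM $\Pi_y$ maps a coherent amplitude $b_0$ to the density $\mathcal N_w(y-b_0)$, where

$$w=(1+v_{\rm el})/\eta_D>1 .$$

An attack is an arbitrary pure state $\psi$ of the $N$ mode pairs and Eve's system $E$.

A *nominal channel*, with transmittance $0<T<1$ and excess noise $\xi>0$, is used to choose constants. Security does not assume that it is the actual channel. Its two-mode Gaussian state is $\sigma$, and its outcomes have second moments

$$V_z=\mu+1,\qquad V_y=w+T\mu+T\xi/2,\qquad V_{zy}=\sqrt{T\mu(\mu+1)} .$$

Put $q=\mathcal N_{V_y}$, $r_0=V_{zy}/V_y$ and $V_0=V_z-r_0V_{zy}$. Then $I_{AB}=\ln(V_z/V_0)$.

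The block is divided into $J$ frames. An *encoder* for frame $j$ is a randomised map from Bob's outcomes $y$ to a $k_j$-bit string $u$ and a public message $P$, with two properties:

- **(E1)** $y$ is a function of $(u,P)$.
- **(E2)** If the entries of $y$ are independent with density $q$, then $u$ is uniform and independent of $P$.

Multidimensional reconciliation [14] with any linear code is an encoder. Its message $P$ contains the norms, the rotations, the syndrome and any shortened bits. For isotropic $y$, the norms and rotations are independent of Bob's random word [14]. The string $u$ labels that word within the affine space fixed by the syndrome and the shortened bits.

The protocol is as follows.

1. Bob encodes each frame and publishes the messages.
2. Alice decodes and announces the set $S$ of kept frames. She may choose $S$ by any rule.
3. Bob publishes his outcomes on the discarded frames. He also publishes a $t_V$-bit Toeplitz hash of the kept string $u_S$. Alice aborts if it differs from the hash of her estimate.
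4. Using (E1), Alice reconstructs all of Bob's outcomes and announces a length $\ell$, chosen independently of the hash seeds.
5. Both parties apply a fresh Toeplitz hash with $\ell$ output bits.

We write $k_S=\sum_{j\in S}k_j$ and $k_{\rm tot}=\sum_jk_j$. The number of kept symbols is $N_S$, and $i\in S$ means that symbol $i$ lies in a kept frame.

### 2.2 Noise analysis

The state $\sigma$ is a product of thermal states, with occupations $n_c,n_d>0$, in the modes

$$c=C(b-\tau a^\dagger),\qquad d=C(a-\tau b^\dagger),\qquad C=(1-\tau^2)^{-1/2}.$$

These parameters are fixed by $0<\tau<1$ and

$$\frac{\tau}{1+\tau^2}=\frac{V_{zy}}{V_z+T\mu+T\xi/2},\qquad n_d-n_c=\mu-T\mu-\frac{T\xi}{2},\qquad n_c(n_d+1)=\frac{V_zT\xi}{2}.$$

Mode $c$ carries the excess noise. Let $N_c$ be the total photon number of the $c$ modes. For a fixed $x>0$, we estimate it from **all** symbols by

$$\hat K=\frac1\vartheta\Big[\frac xw\sum_{i=1}^N|y_i-\tau z_i|^2-N\ln(1+x)\Big],\qquad e^{-\vartheta}=1-\frac{x}{C^2w(1+x)} .\tag{1}$$

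The second statistic is a quadratic function $f(z,y)$, summed over the **kept** symbols. Section 4.1 constructs $f$ and a coefficient $\lambda\ge0$ in closed form from two design parameters $(\delta,\Delta)$, with $\alpha=1+\delta\in(1,2]$. On the nominal channel we write

$$\chi_\delta=\mathbb Ef+\lambda n_c,\qquad v_f=\operatorname{Var}f .$$

For the 100-km link, $\chi_\delta$ exceeds $\chi$ by only 0.19%. The per-symbol standard deviation of $f$ is 0.19, whereas that of $\lambda\hat K$ is about $\lambda C^2w\approx8.7$. The proof exposes only the smaller fluctuation to frame selection.

### 2.3 Composable key length

Fix $0<\varepsilon<1$ and a strictly positive probability distribution $\pi$ on sets of frames. Define $\ell_*$ by

$$\ell_*\ln2=(k_S-t_V)\ln2-\sum_{i\in S}f(z_i,y_i)-\lambda\Big(\hat K+\frac{\ln(1/\varepsilon)}{\vartheta}\Big)-\frac\alpha\delta\ln\frac{16k_{\rm tot}}{\varepsilon\,\pi(S)} .\tag{2}$$

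**Theorem 1.** *Let $(\delta,\Delta)$ be admissible in the sense of Section 4.1. Suppose Alice always announces either $\ell=0$ or an integer $1\le\ell\le\min(\ell_*,k_{\rm tot})$. Then, for every attack, all encoders, every decoder and every rule for $S$, the output is within trace distance $\varepsilon+2^{-t_V}$ of an ideal key of the announced length.*

No photon-number cutoff, energy test or symmetrisation is needed. The next statement gives the rate that Eq. (2) certifies when the channel is nominal.

**Proposition 1.** *Let the frames have $m$ symbols and rate $R=k_j\ln2/m$. On the nominal channel, suppose that the kept frames are decoded correctly and form an expected fraction $p\in(0,1)$ of all frames. Choose $\pi(S)=p^{|S|}(1-p)^{J-|S|}$ and $x=\sqrt{2\ln(1/\varepsilon)/N}$. Then $K=\mathbb E\lfloor\ell_*\rfloor\ln2/N$ satisfies*

$$\begin{aligned}K\ge{}&p(R-\chi_\delta)-\frac{\alpha h(p)}{\delta m}-\Big(3+\frac6m\Big)^{1/4}(1-p)^{3/4}\sqrt{\frac{v_f}{m}}-(1-p)\lambda n_c\\&-\lambda x\big[n_c+(1+x)C^2w\big]-\frac1N\Big[\frac\alpha\delta\ln\frac{16k_{\rm tot}}{\varepsilon}+(t_V+1)\ln2\Big],\end{aligned}\tag{3}$$

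*where $h$ is the binary entropy.*

**Corollary 1.** *Fix the nominal channel, $R$ and $t_V$, and let $J\ge\ln(N/\varepsilon)$. For large $m$ there are admissible parameters with $\lambda=0$ such that, for every frame rule,*

$$K\ge p(R-\chi)-O(m^{-1/2}).$$

### 2.4 Cost of frame errors

Neither the statistic on the kept frames nor the $m^{-1/2}$ correction can be dropped in general. To show this we use the *Gaussian-codebook encoder*, a version of random-codebook reconciliation [6]. Bob places $y$ at a uniformly random position $u$ in a public list of $2^k$ vectors, and draws the other entries independently from $q^{\otimes m}$. This encoder satisfies (E1) and (E2).

Let $\mathcal H$ be the entropy of the kept strings, conditioned on Eve and the public record, divided by $N$. By continuity of conditional entropy [15], an $\varepsilon$-secret key hashed from these strings has expected rate at most $\mathcal H+O(\varepsilon+1/N)$.

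For the nominal channel, let $\rho_E$, $\rho^y$ and $\rho^{z,y}$ be Eve's average and conditional states. Define

$$\imath_A=\ln\frac{\mathcal N_{V_0}(z-r_0y)}{\mathcal N_{V_z}(z)},\qquad \imath_E=\operatorname{Tr}\rho^{z,y}(\ln\rho^y-\ln\rho_E),\qquad c_*=\frac{\operatorname{Cov}(\imath_A,\imath_E)}{\sqrt{\operatorname{Var}\imath_A}} .$$

The means of $\imath_A$ and $\imath_E$ are $I_{AB}$ and $\chi$.

**Theorem 2.** *Use the Gaussian-codebook encoder with $\chi<R<I_{AB}$, fix $p\in(0,1)$, and let $m\to\infty$.*

*(a) On the nominal channel, a threshold decoder keeps a fraction $p_m\to p$ of the frames and has*

$$\mathcal H\le p_m(R-\chi)-\frac{c_*\,\varphi(a_p)+o(1)}{\sqrt m},$$

*where $\varphi$ is the standard normal density and $a_p$ is its $(1-p)$-quantile.*

*(b) Suppose that $\partial\chi/\partial T>0$ at fixed $T\xi$. Then there are an attack and a frame rule with $p_m\to p$ such that the second moments pooled over all frames are nominal, but*

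$$\limsup\mathcal H<p(R-\chi).$$

At the 100-km operating point, $c_*=0.194$ and the hypothesis of (b) holds. The order $m^{-1/2}$ in Corollary 1 is therefore optimal for a bound that covers all encoders and decoders. The mechanism in (a) is that the frames which Alice decodes most easily are also those about which Eve knows most.

### 2.5 Evaluation at 100 km

We use the parameters that enter the key-rate calculation of [1]:

- Channel: $V_A=6.77$, $T=0.0238$ and $\xi=0.01078$.
- Receiver: the drift-adjusted values $\eta_D=0.404$ and $v_{\rm el}=0.285$.
- Reconciliation: $\beta=0.92$, $p=0.93$, $m=5\times10^5$ and $N=1.4\times10^{11}$.

We choose $\delta=0.01$, $\Delta=7.7\times10^{-4}$, $\varepsilon=2^{-30}$ and $t_V=32$. With $2^{-32}$ reserved for authentication, the total security parameter is $6\times2^{-32}$, as in [1]. Table 2 evaluates Eq. (3) by hand, and Supplementary Note 1 lists the intermediate values.

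**Table 2. Key-rate budget in units of $10^{-4}$ bit/symbol, rounded conservatively.**

| Term | Value |
|---|---:|
| Customary rate $p(R-\chi)$ | 10.930 |
| Rényi correction $p(\chi_\delta-\chi)$ | −0.558 |
| Choice of the set $S$ | −0.740 |
| Worst-case bias of $f$ on the kept frames | −0.711 |
| Excess noise in the discarded frames | −0.354 |
| Excess-noise estimation | −2.156 |
| Hashing and verification | −0.001 |
| Side-channel allowance, copied from [1] for comparability | −0.010 |
| **Composable rate against general attacks** | **6.400** |

At 100 MBaud this is 64.0 kbps, about 2.2 times the reported rate. The cap $k_{\rm tot}$ is some fifty times larger than this key. By comparison, $pR-\chi=-1.15\times10^{-3}$ bit/symbol.

## 3 Discussion

Theorem 1 allows frame-based reconciliation to be used with full composable security. It requires no change to the optics or the codes. Bob must publish the failed frames, and Alice must accumulate two sums.

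Most of the numerical gain arises because Eq. (2) contains no alphabet-dependent equipartition term, which costs $5.6\times10^{-4}$ bit/symbol in [1]. The frame-related terms, which were not charged there, cost $2.4\times10^{-4}$ bit/symbol. Thus Theorem 2 does not contradict the rate reported in [1], although it shows that the formula used there is not valid for all codes.

The result has three limitations.

- The figure of 64.0 kbps is calculated for a stationary Gaussian channel with the published parameters. Certifying a key from the actual record requires evaluating Eq. (2) on the raw data, which we have not done. We make no claim for the 125- and 150-km records.
- The proof assumes exact Gaussian modulation and a known, unsaturated receiver. It does not cover calibration errors or side channels.
- The optimal constant remains open. At the operating point, the leading term in Theorem 2(a) is $0.53\times10^{-4}$ bit/symbol, a little under a quarter of our frame-related charge.

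## 4 Methods

### 4.1 Construction of the score

We use standard facts about Gaussian states [16]. Purify $\sigma$ by two-mode squeezed vacua on $c\tilde c$ and $d\tilde d$, and put $\mathbf e=(\tilde c^\dagger,\tilde d)^{\mathsf T}$. Let $\omega[\Gamma]$ be the centred Gaussian state with $\langle e_ie_j\rangle=0$ and $\frac12\langle\{e_i,e_j^\dagger\}\rangle=\Gamma_{ij}$, where $\Gamma$ is real and symmetric.

Williamson's form is

$$\Gamma=B\operatorname{diag}(n_1+\tfrac12,\,n_2+\tfrac12)B,$$

where $B$ is a symmetric hyperbolic rotation. Normalising $\omega[\Gamma]^\alpha$ keeps $B$ and replaces each occupation $n$ by

$$n^{(\alpha)}=\big[(1+1/n)^\alpha-1\big]^{-1}.$$

The Rényi entropy of a thermal mode is $H_\alpha(n)=\delta^{-1}\ln[(n+1)^\alpha-n^\alpha]$, with von Neumann limit $H_1(n)$.

Put $l_c=\sqrt{n_c(n_c+1)}$ and $l_d=\sqrt{n_d(n_d+1)}$. Since $b=C(c+\tau d^\dagger)$ and $a^\dagger=C(d^\dagger+\tau c)$, the regression vectors of $\mathbf e$ on the independent variables $y$ and $z-r_0y$ are

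$$\mathbf g=\frac{C}{V_y}\begin{pmatrix}l_c\\ \tau l_d\end{pmatrix},\qquad \mathbf h=\frac1{V_0}\left[C\begin{pmatrix}\tau l_c\\ l_d\end{pmatrix}-V_{zy}\,\mathbf g\right].$$

They are linearly independent because $\tau<1$. The constants are defined in four steps.

1. Set $\Gamma_0=\operatorname{diag}(n_c+\frac12,n_d+\frac12)$ and $\Gamma_1=\Gamma_0-V_y\mathbf g\mathbf g^{\mathsf T}+\Delta\,\mathbf h\mathbf h^{\mathsf T}$. Let $n_1,n_2$ be the occupations of $\Gamma_1$, and let $\Gamma_2$ be the covariance of the normalised $\omega[\Gamma_1]^\alpha$.
2. Set $v_2=\big(n_d^{(\alpha)}+\frac12-(\Gamma_2)_{22}\big)^{1/2}$, $v_1=-(\Gamma_2)_{12}/v_2$ and $\tilde n_c=(\Gamma_2)_{11}-\frac12+v_1^2$.
3. Define $\tilde V$ and $r$ by $(v_1,v_2)^{\mathsf T}=\sqrt{\tilde V}\,(\mathbf g+r\mathbf h)$.
4. Set $\kappa=\ln(1+1/n_c)-\alpha^{-1}\ln(1+1/\tilde n_c)$.

We call $(\delta,\Delta)$ *admissible* if $V_0+\Delta>0$, step 2 gives $v_2>0$, step 3 has a solution with $\sqrt{\tilde V}>0$, and $\kappa\ge0$. By construction,

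$$\Gamma_2+\tilde V(\mathbf g+r\mathbf h)(\mathbf g+r\mathbf h)^{\mathsf T}=\operatorname{diag}\big(\tilde n_c+\tfrac12,\ n_d^{(\alpha)}+\tfrac12\big).\tag{4}$$

Finally, define

$$X=e^{\kappa c^\dagger c}\sigma,\qquad\Lambda=\frac{\operatorname{Tr}\omega[\Gamma_1]^\alpha}{\operatorname{Tr}X^\alpha},\qquad s(z,y)=\ln\frac{\mathcal N_{V_0}(z-r_0y)}{\mathcal N_{V_0+\Delta}(z-(r_0+r)y)}+\frac1\alpha\ln\frac{q(y)}{\mathcal N_{\tilde V}(y)},$$

$$f=\frac{\alpha s+\ln\Lambda}{\delta},\qquad\lambda=\frac{\alpha\kappa}{\delta}.$$

**Lemma 1.** *Let $M_y=\int e^{-s(z,y)}|\bar z\rangle\langle\bar z|\otimes\Pi_y\,d^2z/\pi$, understood as a quadratic form, and let $Y_y=\sigma^{1/2}M_y\sigma^{1/2}$. Then*

$$\int q(y)^{-\delta}\,Y_y^\alpha\,d^2y=\Lambda X^\alpha .\tag{5}$$

*Proof.* Up to a transposition in the Fock basis of $c$ and $d$, which fixes $X$, the operator $Y_y$ is the weighted conditional state of the purifying modes. Given $(z,y)$, these modes are in a Gaussian state with

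$$\text{mean }\ \mathbf gy+\mathbf h(z-r_0y),\qquad\text{covariance }\ \Gamma_0-V_y\mathbf g\mathbf g^{\mathsf T}-V_0\mathbf h\mathbf h^{\mathsf T}.$$

Multiplying the nominal density of $(z,y)$ by $e^{-s}$ gives

$$q(y)^{\delta/\alpha}\,\mathcal N_{\tilde V}(y)^{1/\alpha}\,\mathcal N_{V_0+\Delta}(z-r_0y-ry).$$

Integrating over $z$ shows that $Y_y$ equals $q^{\delta/\alpha}\mathcal N_{\tilde V}^{1/\alpha}$ times the state $\omega[\Gamma_1]$ displaced by $(\mathbf g+r\mathbf h)y$. Hence $q^{-\delta}Y_y^\alpha$ equals $\mathcal N_{\tilde V}(y)\operatorname{Tr}\omega[\Gamma_1]^\alpha$ times $\omega[\Gamma_2]$ with the same displacement.

By Eq. (4), the average over $y$ is the product thermal state with occupations $\tilde n_c$ and $n_d^{(\alpha)}$. By step 4, this state is $X^\alpha/\operatorname{Tr}X^\alpha$. ∎

Equation (5) tensorises over symbols, with $\Lambda$ replaced by its corresponding power.

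### 4.2 Noise statistic

**Lemma 2.** *In every state, the expectation of $e^{-\vartheta\hat K}$ equals that of the operator $e^{-\vartheta N_c}$.*

*Proof.* In the Wigner representation, $y-\tau z$ is $b-\tau a^\dagger=c/C$ plus independent Gaussian noise of variance $w-\frac12+\frac{\tau^2}2$. Its POVM therefore acts on $c$ alone.

A coherent state $|\gamma\rangle$ of $c$ contributes a further variance $(1-\tau^2)/2$. In that state, $y-\tau z$ has mean $\gamma/C$ and variance $w$, so

$$\mathbb E\big[(1+x)e^{-x|y-\tau z|^2/w}\big]=\exp\Big(-\frac{x|\gamma|^2}{C^2w(1+x)}\Big)=\langle\gamma|e^{-\vartheta c^\dagger c}|\gamma\rangle .$$

Coherent-state expectations determine a bounded operator. Taking the tensor product over all symbols proves the claim. ∎

### 4.3 Privacy amplification for a fixed set of frames

We use two published results.

**Rényi hashing [13].** Let $\rho_u\ge0$ be operators and $\varrho>0$ a state on a finite-dimensional space. Take a random $L$-bit hash whose collision probability on distinct inputs is $2^{-L}$. The average trace norm of the difference between the hashed state and its ideal version is at most

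$$2^{2/\alpha-1}\,2^{L\delta/\alpha}\Big(\sum_u\big\|\varrho^{-\delta/2\alpha}\rho_u\varrho^{-\delta/2\alpha}\big\|_\alpha^\alpha\Big)^{1/\alpha}.\tag{6}$$

**Stein–Hirschman interpolation [17, Theorem 3.1].** Let $Z(\zeta)$ be bounded and continuous on $0\le\operatorname{Re}\zeta\le1$ and analytic inside. Suppose that $\|Z(i\theta)\|_\infty\le1$ for real $\theta$. That theorem and Jensen's inequality give

$$\|Z(1/\alpha)\|_{2\alpha}^{2\alpha}\le\int b_\alpha(\theta)\,\|Z(1+i\theta)\|_2^2\,d\theta,\tag{7}$$

where $b_\alpha$ is a probability density that depends only on $\alpha$. We apply this to operators with finite-dimensional domain. That case follows from the matrix case by compressing the range and taking a limit.

By the *record* we mean all classical variables of a run except the hash seeds and hash values. Let $t$ be a bounded function of the record. Define $\mathcal D[t;\psi_1,\psi_2]$ as follows. Run the protocol on $|\psi_1\rangle\langle\psi_2|$ without the abort in step 3, and weight each record by $t$. Retain Bob's key, all public messages and $E$. Then subtract the same operator with the key replaced by a uniform one.

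This expression is linear in $t$ and in $|\psi_1\rangle\langle\psi_2|$. The Cauchy–Schwarz inequality gives

$$\tfrac12\|\mathcal D[t;\psi_1,\psi_2]\|_1\le\big(\mathbb E_{\psi_1}|t|\;\mathbb E_{\psi_2}|t|\big)^{1/2},\tag{8}$$

where the expectations are not normalised. Put $F=e^{-\kappa N_c/2}$.

**Lemma 3.** *Fix $S$ and $\ell\ge1$. Suppose that $t$ vanishes unless the record has these values, and that $0\le t\le\exp\big(-\sum_{i\in S}s(z_i,y_i)\big)$. Then, for every vector $\phi$,*

$$\tfrac12\|\mathcal D[t;F\phi,F\phi]\|_1\le2\cdot2^{(\ell+t_V-k_S)\delta/\alpha}\,\Lambda^{N_S/\alpha}\,\|\phi\|^2 .$$

*Proof.* **Reduction to the kept frames.** Give Eve all classical data of the discarded frames and condition on them. Give her also a purification of the remaining state. Both operations can only increase the norm.

The factor of $F$ on the discarded modes is a contraction, because $\kappa\ge0$. The squared norms of the conditional vectors therefore integrate to at most $\|\phi\|^2$. It suffices to treat a unit vector $\phi$ on the kept modes and $E$. By continuity, we may assume that it has a bounded photon number in the modes $c$ and $d$.

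**Eve's operators.** Regard $\phi$ as a finite-rank operator $\Phi$ from $E$ to the optical modes. Restrict $E$ to the support of the state $\varrho=\Phi^\dagger\Phi$. Let $\nu$ be the law of $P$ under (E2).

By (E1), (E2) and the bound on $t$, Eve's operator for $(u,P)$ has a density with respect to $\nu$ that satisfies, up to a fixed transposition,

$$0\le\rho_{u,P}\le2^{-k_S}q(y)^{-1}\,\Phi^\dagger FM_yF\Phi,\qquad y=y(u,P).$$

Here $q$, $M_y$, $Y_y$ and $X$ denote products over the kept symbols.

**Hashing.** The tag and the key together form a hash with $L=\ell+t_V$ bits. Apply Eq. (6) for each $P$, and then Jensen's inequality in $P$. Passing from uniformity of the pair to uniformity of the key given the tag costs a factor of two. With $W=\Phi\varrho^{-\delta/2\alpha}$, we obtain

$$\tfrac12\|\mathcal D\|_1\le2\cdot2^{(L-k_S)\delta/\alpha}\Big(\int q(y)^{-\delta}\,\|W^\dagger FM_yFW\|_\alpha^\alpha\,dy\Big)^{1/\alpha}.$$

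Moreover, $\operatorname{Tr}|W|^{2\alpha}=\operatorname{Tr}\varrho=1$.

**Bounding the integral.** Write the polar decomposition $W=O|W|$ and define

$$Z_y(\zeta)=Y_y^{\alpha\zeta/2}\,X^{-\alpha\zeta/2}\,O\,|W|^{\alpha\zeta}.$$

The range of $O$ lies in a finite-dimensional invariant subspace of $X$, so this function satisfies the hypotheses of Eq. (7). Since $F=X^{-1/2}\sigma^{1/2}$,

$$\|W^\dagger FM_yFW\|_\alpha^\alpha=\|Z_y(1/\alpha)\|_{2\alpha}^{2\alpha}.$$

For every real $\theta$, Eq. (5) gives

$$\int q(y)^{-\delta}\,\|Z_y(1+i\theta)\|_2^2\,dy=\Lambda^{N_S}\operatorname{Tr}|W|^{2\alpha}=\Lambda^{N_S}.$$

Integrating Eq. (7) against $q^{-\delta}$ completes the proof. ∎

### 4.4 Proof of Theorem 1

Runs in which Alice's estimate differs from $u_S$ pass verification with probability at most $2^{-t_V}$. They contribute at most this amount to the trace distance.

Let $\Omega$ be the event that her estimate is correct and $\ell\ge1$. On $\Omega$, she evaluates Eq. (2) on the true data. It remains to show that

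$$\tfrac12\|\mathcal D[1_\Omega;\psi,\psi]\|_1\le\varepsilon .$$

By continuity, we may assume that $N_c$ is bounded on $\psi$. We may also restrict $\Omega$ to bounded $z$ and $y$, and remove this restriction at the end using Eq. (8). Then

$$G(\zeta)=\tfrac12\mathcal D\big[1_\Omega\,e^{-\zeta\hat K};\ e^{\zeta N_c/2}\psi,\ e^{\bar\zeta N_c/2}\psi\big]$$

is analytic and bounded on the strip $-\kappa\le\operatorname{Re}\zeta\le\vartheta$. The quantity to be bounded is $\|G(0)\|_1$.

**Right boundary.** If $\operatorname{Re}\zeta=\vartheta$, Eq. (8) and Lemma 2 give

$$\|G(\zeta)\|_1\le1 .$$

No sum over $S$ is needed on this boundary. This is why the large variance of $\hat K$ does not enter the cost of frame selection.

**Left boundary.** If $\operatorname{Re}\zeta=-\kappa$, the two vectors are $F\phi_1$ and $F\phi_2$ for unit vectors $\phi_1,\phi_2$. Split $\Omega$ according to the values of $S$ and $\ell$. On each part, the inequality $\ell\le\ell_*$ rearranges to

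$$e^{\kappa\hat K}\le\frac{\varepsilon^{1+\kappa/\vartheta}\,\pi(S)}{16k_{\rm tot}}\;2^{(k_S-t_V-\ell)\delta/\alpha}\,\Lambda^{-N_S/\alpha}\,\exp\Big(-\sum_{i\in S}s(z_i,y_i)\Big).$$

The complex weight is a combination, with coefficients $\pm1$ and $\pm i$, of four non-negative weights that obey this bound. Polarisation writes $|\phi_1\rangle\langle\phi_2|$ as a combination, with the same coefficients, of four positive rank-one operators of total trace 2.

By Lemma 3, each part therefore contributes at most $\varepsilon^{1+\kappa/\vartheta}\pi(S)/k_{\rm tot}$. Summing over $S$ and $1\le\ell\le k_{\rm tot}$ gives

$$\|G(\zeta)\|_1\le\varepsilon^{1+\kappa/\vartheta}.$$

**Interpolation.** Hadamard's three-lines theorem now yields

$$\|G(0)\|_1\le\big(\varepsilon^{1+\kappa/\vartheta}\big)^{\vartheta/(\kappa+\vartheta)}=\varepsilon .\qquad∎$$

**Practical variants.** Three common features are covered by the same proof.

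- *Pilot-based code selection* is free. One conditions on the pilot outcomes and gives them to Eve, since the theorem holds for every $\psi$.
- *Extra messages* about frame $j$ cost $b_j$ bits if the frame is kept, provided that they depend only on that frame and take at most $2^{b_j}$ values. In Lemma 3, apply Eq. (6) for each message value. Then use Hölder's inequality and $\sum_i\|A_i\|_\alpha^\alpha\le\|\sum_iA_i\|_\alpha^\alpha$ for $A_i\ge0$.
- *Quantised messages* are functions of $P$. It suffices for Alice to use a lower bound on $\ell_*$, in the manner of [8].

### 4.5 Proofs of Proposition 1 and Corollary 1

**Proposition 1.** The nominal mean of $|y-\tau z|^2$ is $w+n_c/C^2$. Use the inequalities $x-\ln(1+x)\le x^2/2$ and $\vartheta\ge x/[C^2w(1+x)]$. With the stated $x$, they give

$$\frac1N\Big(\mathbb E\hat K+\frac{\ln(1/\varepsilon)}\vartheta\Big)\le(1+x)(n_c+C^2wx).$$

Let $\Sigma_j$ be the centred sum of $f$ over frame $j$. The variable $f-\mathbb Ef$ is a linear combination of two independent centred unit exponentials, so its fourth cumulant is at most $6v_f^2$. Hence $\mathbb E\Sigma_j^4\le(3+6/m)m^2v_f^2$. Hölder's inequality gives

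$$\mathbb E[\Sigma_j1_{j\in S}]=-\mathbb E[\Sigma_j1_{j\notin S}]\le(3+6/m)^{1/4}\sqrt{mv_f}\,\Pr(j\notin S)^{3/4}.$$

Average over $j$ using concavity. Finally, $\mathbb E\ln(1/\pi(S))=Jh(p)$ and $\mathbb Ef=\chi_\delta-\lambda n_c$. Substitution into Eq. (2) proves Eq. (3). ∎

**Corollary 1.** Taking the nominal mean of $f$ and inserting the definitions of $\Lambda$ and $\kappa$ gives

$$\chi_\delta=H_1(n_c)+H_\alpha(n_d)-H_\alpha(n_1)-H_\alpha(n_2)+\frac{\alpha D_1+D_2-D_3}{\delta},\tag{9}$$

where

$$D_1=\ln\frac{V_0+\Delta}{V_0}+\frac{r^2V_y-\Delta}{V_0+\Delta},\qquad D_2=\ln\frac{\tilde V}{V_y}+\frac{V_y}{\tilde V}-1,$$

$$D_3=n_c\ln\frac{n_c}{\tilde n_c}-(n_c+1)\ln\frac{n_c+1}{\tilde n_c+1}.$$

At $\delta=\Delta=0$ we have $r=0$, $\tilde V=V_y$, $\tilde n_c=n_c$ and $\kappa=0$. There $\Gamma_1$ is Eve's covariance given $y$, so the first four terms of Eq. (9) equal $\chi$. This conditional state is faithful because $w>1$. The quantities in steps 1–4 are therefore analytic near this point.

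At $\delta=0$, step 2 gives

$$\tilde n_c-n_c=\frac{\Delta\,V_y\det(\mathbf g,\mathbf h)^2}{V_yg_2^2-\Delta h_2^2},$$

so $\partial\kappa/\partial\Delta>0$ at the origin. The implicit function theorem provides $\Delta=O(\delta)$ with $\kappa=0$.

Along this curve, $r$ and $\tilde V-V_y$ are $O(\delta)$, and each $D_i$ is $O(\delta^2)$. Hence $\chi_\delta=\chi+O(\delta)$ and $v_f=O(1)$. Taking $\delta=m^{-1/2}$ in Eq. (3) proves the corollary. ∎

### 4.6 Proof of Theorem 2

Consider one frame sent through a memoryless Gaussian channel close to the nominal one, with Eve holding the purification. Let $q'$ be its density of $y$. For this channel define

$$\Xi(y)=\frac{q'(y)}{q(y)}\rho^y,\qquad\imath_E=\operatorname{Tr}\rho^{z,y}\big(\ln\Xi(y)-\ln\rho_E\big).$$

The mean $\chi^*$ of $\imath_E$ is the channel's Holevo information plus $D(q'\|q)$.

**Lemma 4.** *If $R>\chi^*$, then, uniformly over events $A$ determined by the frame's record,*

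$$\Pr(A)\,H(U|P,E,A)\le\Pr(A)\,mR-\mathbb E\Big[1_A\sum_{i=1}^m\imath_E(z_i,y_i)\Big]+O(1).$$

*Proof.* Let $\nu$ be the law of a list $P=(\mathsf y_v)_v$ with independent entries drawn from $q^{\otimes m}$. Put $\omega=\nu\otimes\rho_E^{\otimes m}$, and let $\pi_U$ be uniform. The state $\rho_{UPE}$ has density $\Xi(\mathsf y_u)$, taken as a product over symbols, with respect to $\pi_U\otimes\nu$. For the state $\rho^A$ conditioned on $A$,

$$H(U|P,E,A)=mR-D(\rho^A_{UPE}\|\pi_U\otimes\omega)+D(\rho^A_{PE}\|\omega).$$

The first divergence equals $D(\rho^A_{UPE}\|\rho_{UPE})+\mathbb E[\sum_i\imath_E\mid A]$. It is therefore at least the conditional expectation.

For the second divergence, use $\rho^A\le\rho/\Pr(A)$ and the sandwiched Rényi divergence of order $\gamma\in(1,2]$:

$$D(\rho^A_{PE}\|\omega)\le\tilde D_\gamma(\rho_{PE}\|\omega)+\frac{\gamma}{\gamma-1}\ln\frac1{\Pr(A)}.$$

The last term is bounded after multiplication by $\Pr(A)$.

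It remains to bound $\tilde D_\gamma$, which is a soft-covering estimate of the kind in [18]. Write $\rho_m=\rho_E^{\otimes m}$ and

$$A_v=\rho_m^{(1-\gamma)/2\gamma}\,\Xi(\mathsf y_v)\,\rho_m^{(1-\gamma)/2\gamma}.$$

Under $\nu$, these operators are independent with mean $\rho_m^{1/\gamma}$, whose $\gamma$-norm is one. The Schatten class of order $\gamma$ has Rademacher type $\gamma$ [19]. Hence, for a constant $c_\gamma$,

$$e^{\frac{\gamma-1}{\gamma}\tilde D_\gamma(\rho_{PE}\|\omega)}=\Big(\mathbb E\Big\|2^{-k}\sum_vA_v\Big\|_\gamma^\gamma\Big)^{1/\gamma}\le1+c_\gamma\,e^{-m\frac{\gamma-1}{\gamma}(R-\chi^*_\gamma)} .$$

Here $\chi^*_\gamma=\tilde D_\gamma(\rho_{YE}\|q\otimes\rho_E)$ is the single-symbol divergence. It is given by a Gaussian integral that converges for $\gamma$ near 1, and it tends to $\chi^*$ as $\gamma\downarrow1$. Choosing $\gamma$ with $\chi^*_\gamma<R$ finishes the proof. ∎

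For frame-wise rules, subadditivity bounds $\mathcal H$ by the left-hand side of Lemma 4 divided by $m$, where $A$ is the event that the frame is kept.

**Part (a).** Alice keeps a frame if exactly one list entry satisfies

$$\sum_i\imath_A>mI_{AB}+a_p\sqrt{m\operatorname{Var}\imath_A}.$$

For every $z$, the mean of $e^{\imath_A}$ under $y\sim q$ is one. By Markov's inequality and $R<I_{AB}$, the probability that any wrong entry passes is exponentially small. Up to that probability, $A$ is the event that the true entry passes.

The bivariate central limit theorem and uniform integrability now give $p_m\to p$ and

$$\mathbb E\Big[1_A\sum_i(\imath_E-\chi)\Big]=\sqrt m\,\big(c_*\varphi(a_p)+o(1)\big).$$

Lemma 4 proves (a).

**Part (b).** Fix a small $\eta>0$. Independently for each frame, Eve chooses the amplitude transmittance

$$\sqrt T+(1-p)\eta\quad\text{with probability }p,\qquad\sqrt T-p\eta\quad\text{otherwise}.$$

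In both cases she adds $T\xi/2-p(1-p)\mu\eta^2>0$ noise photons. The pooled second moments are then nominal.

Alice decodes with the threshold $m(R+I_{AB})/2$ on $\sum_i\imath_A$. For small $\eta$, this succeeds on both channels with probability tending to one. She keeps a frame if its empirical correlation $m^{-1}\operatorname{Re}\sum_i\bar z_iy_i$ exceeds $V_{zy}$. With probability tending to one, this selects the frames of higher transmittance.

On those frames, $\chi^*<R$ for small $\eta$, and

$$\chi^*\ge\chi+(1-p)\,\eta\,\frac{\partial\chi}{\partial\sqrt T}-O(\eta^2)>\chi .$$

Lemma 4 gives $\limsup\mathcal H\le p(R-\chi^*)<p(R-\chi)$. ∎

## Supplementary Note 1: Constants at 100 km

The following values result from the inputs of Section 2.5. Entropies are in nats, and symmetric matrices are listed by their entries $(11,12,22)$.

| Quantity | Value |
|---|---|
| $w,\ V_y,\ V_{zy},\ V_0$ | $3.180693,\ 3.261384,\ 0.594364,\ 4.276681$ |
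| $C^2,\ n_c,\ n_d$ | $1.018715,\ 1.306829\times10^{-4},\ 3.3044394$ |
| $V_y\mathbf g\mathbf g^{\mathsf T}$ | $4.082500\times10^{-5},\ 1.825432\times10^{-3},\ 8.162164\times10^{-2}$ |
| $\mathbf h\mathbf h^{\mathsf T}$ | $1.588\times10^{-8},\ -1.09385\times10^{-4},\ 0.753579$ |
| $n_1,\ n_2$ | $8.906885\times10^{-5},\ 3.2233972$ |
| $n-n^{(\alpha)}$ for $n=n_1,n_2,n_d$ | $7.93179\times10^{-6},\ 0.03641831,\ 0.03723029$ |
| $v_1v_2,\ v_2^2$ | $1.809772\times10^{-3},\ 0.08022940$ |
| $r,\ \tilde V/V_y-1$ | $-1.5485\times10^{-3},\ -1.378\times10^{-4}$ |
| $\tilde n_c,\ \lambda$ | $1.227432\times10^{-4},\ 2.6757$ |
| $D_1,\ D_2,\ D_3$ | $1.8444\times10^{-6},\ 9.5\times10^{-9},\ 2.5140\times10^{-7}$ |
| $H_1(n_c),\ H_\alpha(n_1)$ | $1.299354\times10^{-3},\ 8.82176\times10^{-4}$ |
| $H_\alpha(n_d)-H_\alpha(n_2)$ | $0.02165891$ |
| $\chi,\ \chi_\delta,\ R$ | $0.02219662,\ 0.02223818,\ 0.02301132$ |
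| $v_f,\ x$ | $0.03782,\ 1.72355\times10^{-5}$ |

These values show that the chosen parameters are admissible.

To compute $v_f$ and $c_*$, use the standardised variables $(z-r_0y)/\sqrt{V_0}$ and $y/\sqrt{V_y}$. Quadratic forms in these variables with matrices $Q$ and $Q'$ have covariance $\operatorname{Tr}QQ'$. Up to a constant,

$$\imath_E=\bar{\mathbf e}^\dagger B_0\bar{\mathbf e}-(\mathbf h^{\mathsf T}B_1\mathbf h)\,|z-r_0y|^2,\qquad\bar{\mathbf e}=\mathbf gy+\mathbf h(z-r_0y),$$

where $B_0$ and $B_1$ are the quadratic-form matrices of $-\ln\omega[\Gamma_0]$ and $-\ln\omega[\Gamma_1]$ at $\Delta=0$. The three matrices are:

- For $s$: $(-1.800,\ 13.520,\ 1.383)\times10^{-4}$.
- For $\imath_A$: $(-0.0247,\ 0.1552,\ 0.0247)$.
- For $\imath_E$: $(-0.0189,\ 0.1356,\ 0.0219)$.

They give $v_f=(\alpha/\delta)^2\operatorname{Var}s=0.0378$ and $c_*=0.194$.
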